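\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}{Definition}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Assumption}{Assumption}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Remark}{Remark}[section]
\numberwithin{equation}{section}

\def\P{\mathbb P}
\def\E{\mathbb E}
\def\F{\mathbb F}
\def\N{\mathbb N}
\def\Q{\mathbb Q}
\def\R{\mathbb R}
\def\T{\mathbb T}
\def\U{\mathbb U}
\def\Ac{\mathcal A}
\def\Ec{\mathcal E}
\def\Fc{\mathcal F}
\def\Gc{\mathcal G}
\def\Nc{\mathcal N}
\def\Pc{\mathcal P}
\def\Sc{\mathcal S}
\def\Uc{\mathcal U}
\def\Yc{\mathcal Y}
\def\ah{\widehat a}
\def\Fh{\widehat F}
\def\eps{\varepsilon}
\def\1{{\bf 1}}
\DeclareMathOperator*{\esup}{ess\,sup}
\DeclareMathOperator*{\einf}{ess\,inf}
\DeclareMathOperator{\rk}{rk}

\title{Second Order Reflected Backward Stochastic Differential Equations without the Continuum Hypothesis}
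\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this article, we strengthen the well-posedness theorem of Matoussi, Possama\"i and Zhou \cite{mpz} for second order reflected BSDEs. To obtain a single non-decreasing process, the same under all the probability measures, that theorem adds the Continuum Hypothesis or Martin's axiom to ZFC. We prove that ZFC is enough, even for Borel data with no continuity in $\omega$. The main step is to show that the It\^o integral of any predictable process against a continuous process has a universally measurable version which is valid under all semimartingale laws at once. This was previously obtained through medial limits, whose existence cannot be proved in ZFC. Finally, we show that the solution is Borel measurable under the continuity assumptions of \cite{mpz}, and that it need not be for Borel data.
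\end{abstract}

\section{Introduction}

The theory of backward stochastic differential equations (BSDEs) starts with the linear equations of Bismut \cite{bis} and the Lipschitz equations of Pardoux and Peng \cite{pp}. El Karoui, Kapoudjian, Pardoux, Peng and Quenez \cite{ekppq} added a lower obstacle $S$, which may be taken c\`adl\`ag, see Lepeltier and Xu \cite{lx}. Given a Brownian motion $B$, such a reflected equation (RBSDE) asks for a triple $(y,z,k)$, with $k$ non-decreasing, such that
$$y_t=\xi+\int_t^Tf_s(y_s,z_s)ds-\int_t^Tz_sdB_s+k_T-k_t,\qquad y\ge S,\qquad\int_0^T(y_{s^-}-S_{s^-})dk_s=0.$$
In finance, $y$ is the price of an American option, $z$ is the hedge, and $k$ is what the seller may consume.

\vspace{0.5em}
When the volatility is uncertain, the equation has to hold under every measure of a non-dominated family $\Pc$. This leads to the second order BSDEs (2BSDEs) of Cheridito, Soner, Touzi and Victoir \cite{cstv} and Soner, Touzi and Zhang \cite{stz}, and to their reflected counterparts (2RBSDEs), due to Matoussi, Possama\"i and Zhou \cite{mpz}. The main result of \cite{mpz}, Theorem 4.1 there, is to be read with the minimum condition of the corrigendum \cite{cor}. It assumes that the generator and the obstacle are uniformly continuous in $\omega$, and that $\xi$ is a limit of uniformly continuous functions. Its first part gives a unique pair $(Y,Z)$, together with one non-decreasing process $K^\P$ for each $\P\in\Pc$. Its second part aggregates the family $(K^\P)$ into one process $K$, provided that the Continuum Hypothesis or Martin's axiom is added to the usual axioms ZFC of set theory.

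\vspace{0.5em}
The role of the continuity assumptions is by now well understood. Building on Nutz and van Handel \cite{nvh}, Possama\"i, Tan and Zhou \cite{ptz} removed them for 2BSDEs by measurable selection. This method has been applied to reflected equations by Noubiagain Chomchie \cite{nou}, to Snell envelopes by Rodrigues \cite{rod}, and to general semimartingales by Possama\"i, Rodrigues and Saplaouras \cite{prs}.

\vspace{0.5em}
The set-theoretic hypothesis has remained. To aggregate $(K^\P)$ is to find one process equal to $\int ZdB$ under every $\P$. This can be done in ZFC when the integrand is the left limit of a c\`adl\`ag process (Bichteler \cite{bic}, Karandikar \cite{kar}), when $\Pc$ satisfies the separability condition of \cite{stzagg}, or when the integrand can be approximated uniformly over $\Pc$, as for the reflected $G$-BSDEs of Li, Peng and Soumana Hima \cite{lps}. For general integrands, the only result known to us is that of Nutz \cite{nutz}. It uses Mokobodzki's medial limits, and Larson \cite{lar} has shown that ZFC does not prove that these exist.

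\vspace{0.5em}
The purpose of this paper is to remove this hypothesis, and to determine how measurable $K$ is. We prove the following in ZFC.
\begin{itemize}
\item For any continuous adapted $X$ and any predictable $H$, one universally measurable process equals $\int HdX$ under every probability measure for which this integral is defined (Theorem \ref{th.int}).
\item For Borel data satisfying the Lipschitz and integrability conditions of \cite{mpz}, the 2RBSDE has a unique solution $(Y,Z,K)$, with a single universally measurable process $K$ (Theorem \ref{th.main}).
\item Under the continuity assumptions of \cite{mpz}, the solution can be chosen progressively measurable for the uncompleted right-continuous filtration. Medial limits do not give this. For a bounded Borel $\xi$ it can fail (Theorem \ref{th.main} again).
\end{itemize}
We also give an example in which the Skorohod-type condition of \cite{cor,lps} fails. It answers in the negative the question on the splitting of $K$ raised in Remark 3.5 of \cite{mpz}.

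\vspace{0.5em}
The idea behind Theorem \ref{th.int} is as follows. Approximations of $\int HdX$ converge almost surely along a sufficiently fast subsequence, but the required speed depends on the path, and an It\^o integrand must be chosen from the past. We show that, just after any given time, the past predicts the required speed infinitely often. The reason is that each failure increases an ordinal attached to the past. The use of a well-order to limit wrong predictions goes back to Hardin and Taylor \cite{ht}, whose predictor is not measurable. Our ordinal is modelled on the relativized Church--Kleene ordinal of Spector \cite{spe}, and our lemma was suggested by a result attributed to Hjorth, that dominating reals cannot be added along an ill-founded order (see \cite{bre}). The proof below needs neither recursion theory nor forcing.

\vspace{0.5em}
The plan is the following. Section \ref{sec.pre} fixes the framework. Section \ref{sec.uni} contains the representation formula, uniqueness, and the example on the Skorohod condition. Stochastic integrals are aggregated in Section \ref{sec.int}, which does not use the theory of BSDEs. In Section \ref{sec.ex} we construct the solution and state the main result, and Section \ref{sec.bor} deals with Borel measurability. Two technical proofs are given in the Appendix.

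\section{Preliminaries}\label{sec.pre}

We work on $\Omega:=\{\omega\in C([0,T],\R^d):\omega_0=0\}$, with the supremum norm $\|\cdot\|$, the canonical process $B$, the Wiener measure $\P_0$, the raw filtration $\F=(\Fc_t)$ and its right limit $\F^+=(\Fc_t^+)$. We write $\T_n:=\{i2^{-n}T:0\le i\le2^n\}$ and $\T:=\bigcup_n\T_n$. When a process is defined by an upper limit or a Lebesgue integral, we give it the value $0$ wherever this expression is infinite or undefined.

\vspace{0.5em}
The universal completion of a $\sigma$-algebra $\Gc$ is denoted by $\Gc^*$. We let $\U=(\Uc_t)$ be the filtration $\Uc_t:=\bigcap_{r>t}\Fc_{r\wedge T}^*$, which satisfies $\Uc_t^*=\Uc_t$. If two probability measures agree on $\Fc_t^+$, then they agree on $\Uc_t$, because each set of $\Uc_t$ differs from a set of $\Fc_t^+$ by a null set of their sum.

\vspace{0.5em}
We shall use the Jankov--von Neumann theorem \cite[18.1 and 21.10]{kec}: if $\Gamma$ is a Borel subset of a product $E\times E'$ of standard Borel spaces, then its projection on $E$ is universally measurable, and a universally measurable map $E\to E'$ selects a point in each non-empty section of $\Gamma$. Recall also that a universally measurable function of a $\Gc^*$-measurable map is $\Gc^*$-measurable.

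\subsection{The Martingale Measures}

Let $\mathbb S_m$ be the set of symmetric $d\times d$ matrices $a$ with $m^{-1}I\le a\le mI$, and let $\mathbb S^{>0}:=\bigcup_m\mathbb S_m$. Let $\Ac$ be the set of $\F$-progressively measurable processes which take their values in some $\mathbb S_m$. For $\alpha\in\Ac$, put
$$X^\alpha:=\int_0^\cdot\alpha_s^{1/2}dB_s\quad\text{under }\P_0,\qquad\P^\alpha:=\P_0\circ(X^\alpha)^{-1}.$$
By \cite{kar}, the quadratic variation of a semimartingale is a Borel function of its path, and this function does not depend on the law. We denote by $\ah$ the pathwise left derivative of $\langle B\rangle$.

\vspace{0.5em}
We recall the following facts from \cite{stzagg,stz}. Under $\P=\P^\alpha$, the process $W^\P:=\int_0^\cdot\ah_s^{-1/2}dB_s$ is a Brownian motion whose augmented filtration is that of $B$. Moreover $\ah=\alpha(W^\P)$ almost everywhere, and $(B,W^\P)$ has the law of $(X^\alpha,B)$ under $\P_0$. We write $\E_t^\P:=\E^\P[\,\cdot\,|\Fc_t]$.

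\subsection{The Generator and the Obstacle}

We are given a generator $F_t(\omega,y,z,a)$, defined on $[0,T]\times\Omega\times\R\times\R^d\times\mathbb S^{>0}$ with values in $\R\cup\{+\infty\}$, an obstacle $S$ and a terminal condition $\xi$.

\begin{Assumption}\label{as.data}
\begin{itemize}
\item[\rm(i)] $F$ is Borel, and $F_t(\omega,\cdot)$ depends only on $\omega_{\cdot\wedge t}$.
\item[\rm(ii)] For some constant $L$ and all values of the arguments,
$$F_t(\omega,y,z,a)\le F_t(\omega,y',z',a)+L\big(|y-y'|+|a^{1/2}(z-z')|\big).$$
\item[\rm(iii)] $S$ is $\F$-adapted and c\`adl\`ag, $\xi$ is Borel, and $\xi\ge S_T$.
\end{itemize}
\end{Assumption}

Put $\Fh_t(y,z):=F_t(y,z,\ah_t)$ and $\Fh^0_t:=\Fh_t(0,0)$. We fix $\kappa\in(1,2]$ and let
$$\Pc:=\Big\{\P^\alpha:\ \alpha\in\Ac,\ \E^{\P^\alpha}\Big[\Big(\int_0^T|\Fh_s^0|^\kappa ds\Big)^{2/\kappa}\Big]<\infty\Big\}.$$
This is the class $\Pc_H^\kappa$ of \cite{mpz}. Quasi-surely (q.s.) means $\P$-a.s.\ for all $\P\in\Pc$, and $\Pc(t^+,\P)$ is the set of $\P'\in\Pc$ which agree with $\P$ on $\Fc_t^+$. Essential suprema and infima over $\Pc(t^+,\P)$ are taken under $\P$, using $\Fc_t$-measurable versions of the random variables.

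\vspace{0.5em}
If $\P_1,\P_2\in\Pc(t^+,\P)$ and $A\in\Fc_t$, then
\begin{equation}\label{eq.paste}
\P_1(\cdot\cap A)+\P_2(\cdot\cap A^c)\in\Pc(t^+,\P).
\end{equation}
Indeed, the two controls agree almost everywhere before $t$, and after $t$ one follows the first or the second according to whether $A$ has occurred.

\subsection{Spaces and Norms}

The space $\mathbb D^2$ consists of the $\U$-progressively measurable, q.s.\ c\`adl\`ag processes $Y$, and the space $\mathbb H^2$ of the $\U$-predictable $\R^d$-valued processes $Z$, for which respectively
$$\|Y\|^2_{\mathbb D^2}:=\sup_{\P\in\Pc}\E^\P\Big[\sup_{t\le T}|Y_t|^2\Big]<\infty,\qquad\|Z\|^2_{\mathbb H^2}:=\sup_{\P\in\Pc}\E^\P\Big[\int_0^T|\ah_t^{1/2}Z_t|^2dt\Big]<\infty.$$
The elements of $\mathbb D^2$ which are q.s.\ non-decreasing and null at $0$ form the set $\mathbb I^2$. For a Borel random variable $\eta$, let
$$\|\eta\|^2_{\mathbb L^{2,\kappa}}:=\sup_{\P\in\Pc}\E^\P\Big[\esup_{0\le t\le T}\ \esup_{\P'\in\Pc(t^+,\P)}\big(\E_t^{\P'}[|\eta|^\kappa]\big)^{2/\kappa}\Big].$$
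This dominates $\sup_\P\E^\P[\eta^2]$. The closure for this norm of the bounded uniformly continuous functions is denoted by $\mathcal L^{2,\kappa}$.

\begin{Assumption}\label{as.int}
$\Pc$ is not empty, and $\|\zeta\|_{\mathbb L^{2,\kappa}}<\infty$, where
$$\zeta:=|\xi|+\Big(\int_0^T|\Fh_s^0|^\kappa ds\Big)^{1/\kappa}+\sup_{t\le T}S_t^+.$$
\end{Assumption}

Assumptions \ref{as.data} and \ref{as.int} are in force everywhere outside Section \ref{sec.int}. The next one is used only for Borel measurability.

\begin{Assumption}\label{as.uc}
There is a modulus of continuity $\rho$ such that, for all values of the arguments,
$$F_t(\omega,y,z,a)\le F_t(\omega',y,z,a)+\rho(\|\omega-\omega'\|),\qquad|S_t(\omega)-S_t(\omega')|\le\rho(\|\omega-\omega'\|).$$
\end{Assumption}

Since $\Omega$ is convex, we may take $\rho$ non-decreasing and of linear growth.

\begin{Remark}
The setting of Theorem 4.1 of \cite{mpz} is that of all three assumptions, with $\xi\in\mathcal L^{2,\kappa}$ and $F$ a convex conjugate in the variable $a$. The joint measurability of $F$ and the inequality $\xi\ge S_T$ are implicit there. If this inequality only holds q.s., one replaces $\xi$ by $\xi\vee S_T$.
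\end{Remark}

\subsection{Formulation}

The 2RBSDE under study is
\begin{equation}\label{eq.2rbsde}
Y_t=\xi+\int_t^T\Fh_s(Y_s,Z_s)ds-\int_t^TZ_sdB_s+K_T-K_t,\qquad Y_t\ge S_t,\qquad0\le t\le T,\quad\text{q.s.}
\end{equation}

\begin{Definition}\label{def.sol}
A supersolution is a triple $(Y,Z,K)\in\mathbb D^2\times\mathbb H^2\times\mathbb I^2$ which satisfies \eqref{eq.2rbsde}. It is a solution if, for all $t\in[0,T]$, $\eps>0$ and $\P\in\Pc$,
\begin{equation}\label{eq.min}
\einf_{\P'\in\Pc(t^+,\P)}\E_t^{\P'}\big[K_{D_t^\eps}-K_t\big]=0,\quad\P\text{-a.s.},\qquad D_t^\eps:=\inf\{s\ge t:Y_s\le S_s+\eps\}\wedge T.
\end{equation}
\end{Definition}

Thus $K$ satisfies the minimum condition of \cite{stz} until $Y$ comes close to the obstacle. A property of this form is an intermediate step in \cite{cor}. We shall see in Remark \ref{rem.same} that Definition \ref{def.sol} gives the same solutions as the definition adopted there.

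\subsection{Results on standard RBSDEs}\label{sec.std}

Fix $\P\in\Pc$. The results below hold in any Brownian filtration. They are usually stated for $\Fh^0\in L^2(dt\otimes\P)$, and the change of unknown $y\mapsto y+\int_0^\cdot\Fh^0_sds$ reduces our case to that one. The constants $C$ and $C_p$ never depend on $\P$.

\vspace{0.5em}
For $s\le t$ and $\eta\in L^2(\Fc_t,\P)$, let $\Ec^\P_{s,t}[\eta]$ be the value at $s$ of the BSDE with generator $\Fh$ and terminal value $\eta$ at $t$. By \cite{lx}, the RBSDE
\begin{equation}\label{eq.rbsde}
y_t=\xi+\int_t^T\Fh_s(y_s,z_s)ds-\int_t^Tz_sdB_s+k_T-k_t,\quad y\ge S,\quad\int_0^T(y_{s^-}-S_{s^-})dk_s=0
\end{equation}
has a unique square integrable solution $(y^\P,z^\P,k^\P)$ under $\P$, and $y^\P$ is the increasing limit of the solutions of the BSDEs with generators $\Fh+n(S-y)^+$. By comparison with these BSDEs, every supersolution satisfies $Y\ge y^\P$, $\P$-a.s.

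\vspace{0.5em}
We next recall the linearization formula, see \cite{epq}. Suppose that $d\delta_s=-b_sds+v_sdW_s^\P-dA_s$, where $|b|\le L(|\delta|+|v|)$, and where $\sup|\delta|$, $(\int_0^T|v|^2ds)^{1/2}$ and the total variation of $A$ are square integrable. Then for each $t$ there is a positive continuous process $M$ on $[t,T]$ such that, for all stopping times $\tau\in[t,T]$ and all $p\ge1$,
\begin{equation}\label{eq.lin}
\delta_t=\E_t^\P\Big[M_\tau\delta_\tau+\int_{(t,\tau]}M_sdA_s\Big],\qquad\E_t^\P\Big[\sup_sM_s^p+\sup_sM_s^{-p}\Big]\le C_p.
\end{equation}
It follows that $\Ec^\P_{s,t}$ is monotone, and that
\begin{equation}\label{eq.lip}
\big|\Ec^\P_{s,t}[\eta]-\Ec^\P_{s,t}[\eta']\big|\le C\big(\E^\P_s[|\eta-\eta'|^{3/2}]\big)^{2/3}.
\end{equation}
The process $k^\P$ is constant from $t$ up to the first time at which $y^\P\le S+\eps$. Applying \eqref{eq.lin} up to that time, and letting $\eps\to0$, one gets the usual bounds
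\begin{equation}\label{eq.stab}
|y_t^\P|\le C\big(\E_t^\P[\zeta^\kappa]\big)^{1/\kappa},\qquad|y_t^\P-\bar y_t^\P|\le C\big(\E_t^\P[\Delta^\kappa]\big)^{1/\kappa}.
\end{equation}
Here $\bar y^\P$ corresponds to other data $(\bar\xi,\bar F,\bar S)$, and
$$\Delta:=|\xi-\bar\xi|+\sup_t|S_t-\bar S_t|+\int_0^T\sup_{y,z}|(F_s-\bar F_s)(y,z,\ah_s)|ds.$$

Finally, we need Peng's non-linear Doob--Meyer theorem \cite{peng}. Let $Y$ be c\`adl\`ag and adapted, with $\E^\P[\sup_t|Y_t|^2]<\infty$, and suppose that $\Ec^\P_{s,t}[Y_t]\le Y_s$ for all $s\le t$. This inequality extends to stopping times by approximation from above. The theorem then gives $Z^\P$ and a non-decreasing c\`adl\`ag $K^\P$, null at $0$, such that
\begin{equation}\label{eq.dm}
dY_t=-\Fh_t(Y_t,Z^\P_t)dt+Z^\P_tdB_t-dK^\P_t.
\end{equation}
By It\^o's formula for $Y^2$, they satisfy
\begin{equation}\label{eq.apriori}
\E^\P\Big[\int_0^T|\ah_t^{1/2}Z_t^\P|^2dt+(K_T^\P)^2\Big]\le C\,\E^\P\Big[\sup_t|Y_t|^2+\Big(\int_0^T|\Fh^0_t|dt\Big)^2\Big].
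\end{equation}

\section{Uniqueness and the minimum condition}\label{sec.uni}

\subsection{Representation of the solution}

For $\P\in\Pc$ and $t\in[0,T]$, put
$$\widehat Y_t^\P:=\esup_{\P'\in\Pc(t^+,\P)}y_t^{\P'}.$$
The next result adapts arguments from \cite{stz} and \cite{cor}.

\begin{Theorem}\label{th.uni}
A supersolution $(Y,Z,K)$ is a solution if and only if
\begin{equation}\label{eq.rep}
Y_t=\widehat Y_t^\P,\quad\P\text{-a.s.},\quad\text{for all }t\in[0,T]\text{ and }\P\in\Pc.
\end{equation}
In particular, there is at most one solution.
\end{Theorem}

\begin{proof}
Formula \eqref{eq.rep} determines the c\`adl\`ag process $Y$. Then $\langle Y,B\rangle$ determines $Z$, and the equation determines $K$. To prove the equivalence, fix $t$, $\eps$ and $\P$, and write $D:=D_t^\eps$. Under $\P'\in\Pc(t^+,\P)$, the process $\delta:=Y-y^{\P'}$ is non-negative and satisfies \eqref{eq.lin} with $A=K-k^{\P'}$. Since $\P'=\P$ on $\Uc_t$, we already have $Y_t\ge\widehat Y_t^\P$, $\P$-a.s.

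\vspace{0.5em}
(i) Assume \eqref{eq.min}. By right-continuity, $\delta_D\le\eps$. Hence \eqref{eq.lin} and H\"older's inequality give
$$\E^\P\big[Y_t-\widehat Y_t^\P\big]\le\E^{\P'}[\delta_t]\le C\eps+C\big(\E^{\P'}[K_D-K_t]\big)^{1/3}\big(\E^{\P'}[K_T^2]\big)^{1/3}.$$
By \eqref{eq.paste}, the family in \eqref{eq.min} is directed downwards, so that $\inf_{\P'}\E^{\P'}[K_D-K_t]=0$. Letting $\eps\to0$, we obtain \eqref{eq.rep}.

\vspace{0.5em}
(ii) Assume \eqref{eq.rep}. Under $\P'\in\Pc(t^+,\P)$, let $\sigma:=\inf\{s\ge t:\delta_s\ge\eps/2\}\wedge D$. On $[t,\sigma)$ we have $y^{\P'}-S\ge\eps/2$, and therefore $k^{\P'}_\sigma=k^{\P'}_t$. Put
$$\Theta:=\frac\eps2\1_{\{\sigma<D\}}+K_\sigma-K_t.$$
Then \eqref{eq.lin} gives $\E^{\P'}[\Theta\inf_sM_s]\le\E^{\P'}[\delta_t]$, and by the Cauchy--Schwarz inequality
$$\E^{\P'}[\Theta^{1/2}]\le C\big(\E^{\P'}[\delta_t]\big)^{1/2}.$$
By \eqref{eq.paste} and \eqref{eq.rep}, the right-hand side tends to $0$ along a sequence $(\P_n)$ in $\Pc(t^+,\P)$. For $0<c<\eps/2$ we have $\{K_D-K_t>c\}\subset\{\Theta>c\}$. Thus
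$$\E^{\P_n}[K_D-K_t]\le c+\|K\|_{\mathbb D^2}\,\P_n(\Theta>c)^{1/2}\longrightarrow c.$$
As $c$ is arbitrary, \eqref{eq.min} follows.
\end{proof}

\begin{Remark}\label{rem.same}
The minimum condition of \cite{cor} requires that $\einf_{\P'}\E_t^{\P'}[\int_t^TM_sd(K_s-k_s^{\P'})]=0$, with $M$ as in \eqref{eq.lin} for $\delta=Y-y^{\P'}$. By \eqref{eq.lin}, this is \eqref{eq.rep}. Note also that the proof above is unchanged if $K$ is replaced by a family $(K^\P)$. The two definitions therefore lead to the same solution.
\end{Remark}

\subsection{On the Skorohod condition}

Under an assumption on the oscillations of $S$, it is shown in \cite{cor} that the solution is also characterized by
\begin{equation}\label{eq.sko}
\einf_{\P'\in\Pc(t^+,\P)}\E_t^{\P'}\Big[\int_t^T(Y_{s^-}-S_{s^-})dK_s\Big]=0,
\end{equation}
which is the analogue of the condition used in \cite{lps}. Clearly \eqref{eq.sko} implies \eqref{eq.min}. The converse is false, which explains our choice of definition.

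\begin{Proposition}\label{prop.sko}
There are data satisfying Assumptions \ref{as.data}, \ref{as.int} and \ref{as.uc}, with $\xi$ constant and $S$ bounded and continuous, for which a solution exists but no supersolution satisfies \eqref{eq.sko}.
\end{Proposition}

\begin{proof}
Take $d=T=1$ and $F\equiv0$. Choose open intervals $I_n\subset(0,1)$, $n\ge1$, of total length at most $1/2$, whose midpoints $q_n$ are dense in $[0,1]$. Let $\chi_n:[0,1]\to[0,1]$ be continuous, null outside $I_n$ and equal to $1$ at $q_n$. Put
$$\varphi(t,x):=\sum_{n\ge1}\chi_n(t)(1-|x-2n|)^+,\qquad S_t:=\varphi(t,B_t)-1-t,\qquad\xi:=-1.$$
The function $\varphi$ is continuous, $1$-Lipschitz in $x$, and takes its values in $[0,1]$. So $(Y_t,Z_t,K_t):=(-t,0,t)$ is a supersolution.

Given $\P$ and $t<t'<q_n$, consider the control which follows $\P$ until $t'$, then equals $m$ until $B$ hits $2n$, and equals $1/m$ afterwards. As $m\to\infty$, the law of $B_{q_n}$ tends to the Dirac mass at $2n$. Hence the probability that $D_t^\eps\le q_n$ tends to $1$. Since $q_n$ can be arbitrarily close to $t$, \eqref{eq.min} holds, and $(Y,Z,K)$ is the solution. However, on every path,
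$$\int_0^1(Y_s-S_s)dK_s=\int_0^1\big(1-\varphi(s,B_s)\big)ds\ge\frac12.$$
Thus the solution violates \eqref{eq.sko}. Any other supersolution violates \eqref{eq.min}, hence also \eqref{eq.sko}.
\end{proof}

\begin{Remark}
Remark 3.5 of \cite{mpz} asks whether $K=A^\P+V^\P$, with both terms non-decreasing, where $A^\P$ satisfies the classical Skorohod condition and $V^\P$ satisfies the minimum condition of an unreflected 2BSDE. In the example, $dA^\P_t\le dt$ would be carried by $\bigcup_nI_n$. Then $V_1^\P-V_0^\P\ge1/2$ for every $\P$, so there is no such decomposition. The example does use volatilities with no common bound.
\end{Remark}

\section{Aggregation of stochastic integrals in ZFC}\label{sec.int}

In this section, $(\Gc_t)_{0\le t\le T}$ is an arbitrary filtration on an arbitrary set, and $X$ is an adapted $\R^d$-valued process with continuous paths. For a predictable $\R^d$-valued process $H$, let $\Sc(H)$ be the set of all probability measures on $\Gc_T$ under which, in the usual augmentation of $(\Gc_t)$, $X$ is a semimartingale and $H$ is $X$-integrable.

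\begin{Theorem}\label{th.int}
For every predictable $H$, there is a process $J$, predictable for the filtration $(\Gc_t^*)$, such that
$$J_t=\int_0^tH_sdX_s,\quad0\le t\le T,\quad\P\text{-a.s.},\quad\text{for all }\P\in\Sc(H).$$
\end{Theorem}

We first prove a deterministic prediction lemma. We then use it in place of a medial limit, to pass to the limit in sequences of integrands.

\subsection{A prediction lemma}

Let $\N:=\{0,1,\dots\}$ and $\Nc:=\N^\N$. For a family $g=(g_u)_{u\in\T}$ of elements of $\Nc$, we write $g|_s:=(g_u)_{u\in\T\cap[0,s]}$.

\begin{Lemma}\label{lem.pred}
There are universally measurable maps $\psi_s:\Nc^{\T\cap[0,s]}\to\Nc$, $s\in\T$, with $\psi_s(\cdot)(k)\ge k$ for all $k$, which have the following property. For every $g\in\Nc^\T$ and every real $t\in[0,T)$, there is $v\in(t,T]$ such that, for all $s<u$ in $\T\cap(t,v]$,
\begin{equation}\label{eq.pred}
g_u(k)\le\psi_s(g|_s)(k)\quad\text{for infinitely many }k.
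\end{equation}
\end{Lemma}

We recall some vocabulary, see \cite[Section 2]{kec}. A tree is a set $R$ of finite sequences of elements of $\N$ which contains the empty sequence and is closed under taking initial segments. A branch is an element of $\Nc$ whose initial segments all lie in $R$, and $R$ is well-founded if it has no branch. In that case each $\sigma\in R$ has an ordinal rank, namely the least ordinal greater than the ranks of all its one-step extensions in $R$. The rank of the empty sequence is denoted by $\rk(R)$. If a map from $R$ into a well-founded tree $R'$ preserves strict extension, then $\rk(R)\le\rk(R')$.

\begin{proof}
(i) \emph{An operation on trees.} Let $R$ be a tree and $f\in\Nc$. Say that a finite or infinite sequence $\sigma$ is bounded by $f+m$ if $\sigma(k)\le f(k)+m$ for all $k$ in its domain. Identify $\N^2$ with $\N$ by a fixed bijection. Let $R[f]$ be the set of finite sequences of pairs $(\sigma(k),h(k))_{k<n}$, $n\in\N$, such that
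\begin{itemize}
\item $(\sigma(k))_{k<n}\in R$;
\item for each $m<n$ with $h(m)\le n$, no element of $R$ of length $h(m)$ is bounded by $f+m$.
\end{itemize}
Then $R[f]$ is a tree, and its elements of length $n$ are determined by $f$ and by the elements of $R$ of length at most $n$. It has the following two properties.
\begin{itemize}
\item[(a)] \emph{If $R$ has a branch bounded by $f+m$ for some $m$, then $R[f]$ is well-founded.}
\item[(b)] \emph{If $R$ is well-founded, then so is $R[f]$, and $\rk(R[f])\ge\rk(R)$.}
\end{itemize}
For (a), suppose that $(\sigma,h)$ is a branch of $R[f]$, and take $n>\max(m,h(m))$. Then no element of $R$ of length $h(m)$ is bounded by $f+m$, which contradicts the hypothesis.

For (b), the first coordinate of a branch of $R[f]$ would be a branch of $R$, so $R[f]$ is well-founded. For each $m$, the elements of $R$ bounded by $f+m$ form a finitely branching well-founded tree. By K\"onig's lemma it is finite, so we can choose $h(m)$ greater than the length of all its elements. With this $h\in\Nc$, the map $(\sigma(k))_{k<n}\mapsto(\sigma(k),h(k))_{k<n}$ sends $R$ into $R[f]$ and preserves strict extension.

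\vspace{0.5em}
(ii) \emph{Definition of $\psi_s$.} Enumerate the pairs $s<u$ of elements of $\T$ as $(s_i,u_i)$, $i\in\N$. Given $g$, define trees $R_i$, $i\in\N$, by
\begin{equation}\label{eq.trees}
R_i:=\{\emptyset\}\cup\big\{(j)^\frown\tau:\ u_j\le s_i,\ \tau\in R_j[g_{u_i}]\big\},
\end{equation}
where $(j)^\frown\tau$ is the sequence $\tau$ preceded by $j$. This is a recursion on the length of the sequences, carried out for all $i$ at the same time. Indeed, by (i), the elements of $R_i$ of length $n+1$ are determined by $g_{u_i}$ and by the elements of length at most $n$ of the trees $R_j$ with $u_j\le s_i$. The same induction shows that each $R_i$ is a tree, and that $\1_{\{\sigma\in R_i\}}$ is a Borel function of $g|_{u_i}$ for each $\sigma$.

By the Jankov--von Neumann theorem, there is a universally measurable $\Nc$-valued function $\beta_j$ of $g|_{u_j}$ which is a branch of $R_j$ whenever $R_j$ has one. We put
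$$\psi_s(g|_s)(k):=\max\big(\{k\}\cup\{\beta_j(k):\ j\le k,\ u_j\le s\}\big).$$

(iii) \emph{Each failure increases an ordinal.} Fix $g$. For $s\in\T$, define
$$o(s):=\sup\big\{\rk(R_j)+1:\ u_j\le s,\ R_j\text{ is well-founded}\big\},$$
with $\sup\emptyset=0$. This is a non-decreasing function of $s$, with ordinal values. We claim that if \eqref{eq.pred} fails for the pair $(s,u)=(s_i,u_i)$, then $o(u)>o(s)$.

In that case $g_u(k)>\psi_s(g|_s)(k)$ for all large $k$. Let $j$ be such that $u_j\le s$. If $R_j$ has a branch, then $\beta_j$ is one, and $\beta_j(k)<g_u(k)$ for all large $k$. So $\beta_j$ is bounded by $g_u+m$ for some $m$, and $R_j[g_u]$ is well-founded by (a). If $R_j$ has no branch, then by (b) the tree $R_j[g_u]$ is well-founded, of rank at least $\rk(R_j)$. By \eqref{eq.trees}, $R_i$ is therefore well-founded, and
$$\rk(R_i)=\sup_{j:\,u_j\le s}\big(\rk(R_j[g_u])+1\big)\ge o(s).$$
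Since $u_i=u$, we get $o(u)\ge\rk(R_i)+1>o(s)$, as claimed.

Now let $t\in[0,T)$, and choose $v\in\T\cap(t,T]$ for which $o(v)$ is smallest. Being non-decreasing, $o$ is constant on $\T\cap(t,v]$. By the claim, \eqref{eq.pred} holds for all $s<u$ in this set.
\end{proof}

\subsection{Construction of the integral}

Call a predictable process $H$ \emph{aggregable} if, for each $r\in\T$, there is a real $\Gc_r^*$-measurable random variable $J_r$ which equals $\int_0^rH_sdX_s$, $\P$-a.s., for all $\P\in\Sc(H)$.

\begin{Lemma}\label{lem.clos}
Let $H$ be predictable, and let $H^n$, $n\in\N$, be bounded aggregable processes. Suppose that for each $\P\in\Sc(H)$, with $X=X_0+M+A$ the canonical decomposition under $\P$,
\begin{equation}\label{eq.conv}
\Big\langle\int_0^\cdot(H^n_s-H_s)dM_s\Big\rangle_T\to0\quad\text{and}\quad\sup_{t\le T}\Big|\int_0^t(H_s^n-H_s)dA_s\Big|\to0,\quad\P\text{-a.s.}
\end{equation}
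Then $H$ is aggregable.
\end{Lemma}

\begin{proof}
(i) We first define $J_r$, without reference to any measure. Let $J^n_r$ be the random variables associated with $H^n$. Using the pathwise quadratic variation of $X$ on $[0,u]$, put
$$Q_u^n:=\int_0^u(H_s^n-H_s)^\top d\langle X\rangle_s(H_s^n-H_s),\qquad u\in\T.$$
For unbounded $H$, this means the increasing limit of the Stieltjes integrals over $\{|H|\le l\}$. The variable $Q^n_u$ is $\Gc_u$-measurable, and under each $\P\in\Sc(H)$ it is the bracket in \eqref{eq.conv} at time $u$. Define
$$g_u(k):=\min\big\{n:\ Q_u^m\le8^{-k}\text{ for all }m\ge n\big\},\qquad N_s(k):=\psi_s(g|_s)(k),$$
with $\min\emptyset:=0$. Then $g_u$ is $\Gc_u$-measurable, and $N_s(k)$ is $\Gc_s^*$-measurable.

For $s<u$ in $\T$, say that $k$ is good for $(s,u)$ if $Q_u^{N_s(k)}\le8^{-k}$. Let $\gamma_{s,u}$ be the indicator of the event that infinitely many $k$ are good. On this event, put
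$$\ell_{s,u}:=\limsup_{k\to\infty,\ k\text{ good}}\big(J_u^{N_s(k)}-J_s^{N_s(k)}\big).$$
Put $\ell_{s,u}:=0$ outside this event, or if the upper limit is infinite. Both $\gamma_{s,u}$ and $\ell_{s,u}$ are $\Gc_u^*$-measurable.

Fix $r\in\T$, and consider the following conditions on a function $x\in C([0,r],\R)$:
\begin{equation}\label{eq.glue}
x_0=0,\qquad x_u-x_s=\ell_{s,u}\quad\text{for all }s<u\text{ in }\T\cap[0,r]\text{ with }\gamma_{s,u}=1.
\end{equation}
They define a Borel relation between $x$ and the countable array $(\gamma_{s,u},\ell_{s,u})_{s<u\le r}$. By the Jankov--von Neumann theorem, there is a universally measurable function of the array which solves \eqref{eq.glue} whenever a solution exists. Let $J_r$ be the value at $r$ of the selected function. It is $\Gc_r^*$-measurable.

\vspace{0.5em}
(ii) Fix $\P\in\Sc(H)$, and let $I:=\int_0^\cdot HdX$ under $\P$. We show that $I$ solves \eqref{eq.glue} almost surely. Fix $s<u$ in $\T$. As $N_s(k)$ is $\Gc_s^*$-measurable, the process
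$$G^k:=\big(H^{N_s(k)}-H\big)\1_{(s,u]}$$
is predictable for the augmented filtration. By the local character of the stochastic integral,
$$\big(J_u^{N_s(k)}-J_s^{N_s(k)}\big)-(I_u-I_s)=\int_0^TG^kdM+\int_0^TG^kdA,\quad\P\text{-a.s.}$$
The last term tends to $0$ almost surely, by \eqref{eq.conv} and because $N_s(k)\ge k$. The continuous local martingale $\int_0^\cdot G^kdM$ has bracket at most $Q_u^{N_s(k)}$. Stopping it when its bracket exceeds $8^{-k}$, we get from Chebyshev's inequality
$$\P\Big(k\text{ is good for }(s,u),\ \Big|\int_0^TG^kdM\Big|\ge2^{-k}\Big)\le4^k8^{-k}=2^{-k}.$$
By the Borel--Cantelli lemma, $\ell_{s,u}=I_u-I_s$ almost surely on $\{\gamma_{s,u}=1\}$. There are only countably many pairs $(s,u)$, so $I$ solves \eqref{eq.glue} almost surely.

\vspace{0.5em}
(iii) It remains to show that, almost surely, \eqref{eq.glue} has no other solution. By \eqref{eq.conv}, outside a $\P$-null set, $Q_u^n\to0$ for all $u\in\T$. Fix such a point. Then $k$ is good for $(s,u)$ as soon as $g_u(k)\le N_s(k)$. By Lemma \ref{lem.pred}, for every real $t<r$ there is thus $v\in(t,r]$ such that $\gamma_{s,u}=1$ for all $s<u$ in $\T\cap(t,v]$.

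Let $e$ be the difference of two solutions of \eqref{eq.glue}. It is constant on $\T\cap(t,v]$, and by continuity on $[t,v]$. Since $e_0=0$, there is a largest $t\le r$ such that $e$ vanishes on $[0,t]$, and we have just seen that $t<r$ is impossible. So $e=0$, and $J_r=I_r$, $\P$-a.s.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th.int}]
The bounded aggregable processes form a vector space, which contains the elementary predictable processes with deterministic jump times. If a uniformly bounded sequence in this space converges pointwise, then \eqref{eq.conv} holds by dominated convergence on each path, and the limit is aggregable by Lemma \ref{lem.clos}. By the monotone class theorem, applied to each coordinate, every bounded predictable process is aggregable.

For general $H$, take $H^n:=H\1_{\{|H|\le n\}}$. As $X$ is continuous, $\P\in\Sc(H)$ implies that $H$ is integrable with respect to both $M$ and $A$. So \eqref{eq.conv} again holds by dominated convergence, and $H$ is aggregable. Finally, define the process $J$ at time $t>0$ as $\limsup_nJ_{r_n}$, where $r_n$ is the last point of $\T_n$ strictly before $t$, and as $0$ at time $0$. It is $(\Gc_t^*)$-predictable. Under each $\P\in\Sc(H)$, it is indistinguishable from the continuous process $\int_0^\cdot HdX$.
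\end{proof}

\begin{Remark}
Theorem \ref{th.int} can replace the theorem of \cite{nutz} whenever the integrator is continuous, for instance for the unreflected equations of \cite{stz}. It does not need the domination of the characteristics assumed in \cite{nutz}. On the other hand, \cite{nutz} allows jumps, and our proof does not, because the estimate in step {\rm(ii)} uses the continuity of the bracket. We also do not know whether $J$ can be chosen $\Gc_T$-measurable for every $H$.
\end{Remark}

\section{Existence for measurable data}\label{sec.ex}

By Theorem \ref{th.uni}, we have to find a supersolution satisfying \eqref{eq.rep}. We follow the scheme of \cite{stz,mpz}: define a value function path by path, take its right limits, and decompose the result. As in \cite{nvh,ptz}, measurable selection takes the place of uniform continuity. Theorem \ref{th.int} then provides $K$.

\subsection{Notations}

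Fix $t<T$. Let $\Omega^t$ be the space of continuous paths on $[t,T]$ which start at $0$, with canonical process $B^t$ and Wiener measure $\P_0^t$. For $\omega\in\Omega$ and $w\in\Omega^t$, the path $\omega\otimes_tw$ equals $\omega$ on $[0,t]$ and $\omega_t+w$ on $[t,T]$.

\vspace{0.5em}
Let $\Ac^t_m$ be the set of classes of progressively measurable $\mathbb S_m$-valued processes on $\Omega^t$. It is closed in the separable space $L^2(ds\otimes\P_0^t)$, so $\Ac^t:=\bigcup_m\Ac_m^t$ is a standard Borel space. For $(\omega,\beta)\in\Omega\times\Ac^t$, define under $\P_0^t$
$$X^{\omega,\beta}:=\omega\otimes_t\int_t^\cdot\beta_s^{1/2}dB_s^t,\qquad f_s^{\omega,\beta}(y,z):=F_s\big(X^{\omega,\beta},y,\beta_s^{-1/2}z,\beta_s\big),$$
$$\Lambda_t(\omega,\beta):=\E^{\P_0^t}\Big[\xi(X^{\omega,\beta})^2+\Big(\int_t^T|f_s^{\omega,\beta}(0,0)|^\kappa ds\Big)^{2/\kappa}+\sup_{t\le s\le T}S_s^+(X^{\omega,\beta})^2\Big].$$
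When $\Lambda_t(\omega,\beta)<\infty$, consider the RBSDE on $[t,T]$ driven by $B^t$, with terminal condition $\xi(X^{\omega,\beta})$, generator $f^{\omega,\beta}$ and obstacle $S(X^{\omega,\beta})$. Its initial value is deterministic, and we call it $\Yc_t(\omega,\beta)$. The proof of the following lemma is in the Appendix.

\begin{Lemma}\label{lem.tech}
Let $t<T$ and $\P\in\Pc$.
\begin{itemize}
\item[\rm(i)] $\Lambda_t$ and $\Yc_t$ are Borel functions of $(\omega_{\cdot\wedge t},\beta)$.
\item[\rm(ii)] There is an $\Fc_t$-measurable $b:\Omega\to\Ac^t$ such that $\Lambda_t(\cdot,b)<\infty$ and $y_t^\P=\Yc_t(\cdot,b)$, $\P$-a.s.
\item[\rm(iii)] Let $b:\Omega\to\Ac^t$ be $\Fc_t$-measurable, let $m\ge1$, and let $A:=\{b\in\Ac_m^t,\ \Lambda_t(\cdot,b)\le m\}$. Then some $\P'\in\Pc$ agrees with $\P$ on $\Fc_t$ and satisfies $y_t^{\P'}=\Yc_t(\cdot,b)$, $\P$-a.s.\ on $A$.
\end{itemize}
\end{Lemma}

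\subsection{The value process}

Put $V_T:=\xi$ and, for $t<T$,
$$V_t(\omega):=\sup\big\{\Yc_t(\omega,\beta):\ \beta\in\Ac^t,\ \Lambda_t(\omega,\beta)<\infty\big\}\in[-\infty,+\infty].$$
By Lemma \ref{lem.tech}(i), each set $\{V_t>c\}$ is the projection of a Borel set, and $V_t$ is $\Fc_t^*$-measurable.

\begin{Proposition}\label{prop.V}
For all $\P\in\Pc$ and $s<t$, we have $\E^\P[V_t^2]\le C\|\zeta\|^2_{\mathbb L^{2,\kappa}}$, and
\begin{equation}\label{eq.V}
y_t^\P\le V_t,\qquad\Ec^\P_{s,t}[V_t]\le\widehat Y_s^\P\le V_s,\qquad\P\text{-a.s.}
\end{equation}
\end{Proposition}

\begin{proof}
Lemma \ref{lem.tech}(ii) gives the first inequality, at any time. Applied at time $s$ to each $\P'\in\Pc(s^+,\P)$, it gives $\widehat Y_s^\P\le V_s$. The remaining assertions are clear for $t=T$, so let $t<T$.

For each $n\ge1$, select by the Jankov--von Neumann theorem a map $b_n$ such that, $\P$-a.s.,
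$$\Lambda_t(\cdot,b_n)<\infty,\qquad\Yc_t(\cdot,b_n)\ge(V_t-1/n)\wedge n.$$
To do so, first replace $V_t$ by an $\Fc_t$-measurable $\P$-version. After a change on a $\P$-null set, $b_n$ is $\Fc_t$-measurable. Apply Lemma \ref{lem.tech}(iii) to $b_n$, with $m$ so large that $\P(A)\ge1-2^{-n}$. We obtain measures $\P_n\in\Pc$, equal to $\P$ on $\Fc_t$, such that $y_t^{\P_n}\to V_t$, $\P$-a.s.

By \eqref{eq.stab}, $\E^\P[|y_t^{\P_n}|^2]=\E^{\P_n}[|y_t^{\P_n}|^2]\le C\|\zeta\|^2_{\mathbb L^{2,\kappa}}$. This gives the bound on $V_t$, and the convergence holds in $L^{3/2}(\P)$. Since $\P_n=\P$ on $\Fc_t$, and in particular on $\Fc_s^+$,
$$\Ec_{s,t}^\P[y_t^{\P_n}]=\Ec_{s,t}^{\P_n}[y_t^{\P_n}]\le y_s^{\P_n}\le\widehat Y_s^\P.$$
We conclude by \eqref{eq.lip}.
\end{proof}

For $t<T$, let $t_n$ be the first point of $\T_n$ strictly after $t$. We define the $\U$-progressively measurable process
\begin{equation}\label{eq.Y}
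Y_t:=\limsup_nV_{t_n},\quad t<T,\qquad Y_T:=\xi.
\end{equation}

\begin{Proposition}\label{prop.Y}
The process $Y$ belongs to $\mathbb D^2$, with $\|Y\|_{\mathbb D^2}\le C\|\zeta\|_{\mathbb L^{2,\kappa}}$. It satisfies $Y\ge S$ q.s., the representation \eqref{eq.rep}, and $\Ec_{s,t}^\P[Y_t]\le Y_s$, $\P$-a.s., for all $s\le t$ and $\P\in\Pc$.
\end{Proposition}

\begin{proof}
(i) Fix $\P$. We obtain the regularity of the paths from a classical supermartingale. Put $U_t:=V_t-\Ec^\P_{t,T}[\xi]$, which is non-negative since $V_t\ge y_t^\P$. For $s<t$, the process
$$u_r:=\Ec^\P_{r,t}[V_t]-\Ec^\P_{r,T}[\xi],\qquad s\le r\le t,$$
is non-negative, and $du=-b\,dr+v\,dW^\P$ with $|b|\le L(u+|v|)$. With $x:=|v|/(1+u)$, It\^o's formula shows that the drift of $\sqrt{1+u}$ is at most
$$\sqrt{1+u}\,\Big(\frac L2+\frac{Lx}2-\frac{x^2}8\Big)\le\lambda\sqrt{1+u},\qquad\lambda:=\frac{L+L^2}2.$$
We have $u_t=U_t$, and $u_s\le U_s$ by \eqref{eq.V}. Hence $e^{-\lambda t}\sqrt{1+U_t}$ is a $\P$-supermartingale. By Doob's theorem, it has almost surely finite left and right limits along $\T$ at every point. The same then holds for $V$, so $Y$ is $\P$-a.s.\ c\`adl\`ag.

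\vspace{0.5em}
(ii) By \eqref{eq.V} and right-continuity, $Y\ge y^{\P'}\ge S$, $\P'$-a.s., for all $\P'\in\Pc$. As $Y_s$ is $\Uc_s$-measurable, we get $Y_s\ge\widehat Y_s^\P$, $\P$-a.s.

Let $s\le t<T$. The sequence $(V_{t_n})$ is bounded in $L^2(\P)$, so it converges to $Y_t$ in $L^{3/2}(\P)$, and $Y_t\in L^2(\P)$. Also $\Ec^\P_{t,t_n}[Y_t]\to Y_t$ in $L^2(\P)$. Two applications of \eqref{eq.lip} show that $\Ec^\P_{s,t_n}[V_{t_n}]\to\Ec^\P_{s,t}[Y_t]$ in $L^1(\P)$. By \eqref{eq.V},
$$\Ec_{s,t}^\P[Y_t]\le\widehat Y_s^\P\le Y_s.$$
These inequalities also hold for $t=T$. Taking $s=t$ gives \eqref{eq.rep}. The bound on $\|Y\|_{\mathbb D^2}$ follows from \eqref{eq.rep} and \eqref{eq.stab}.
\end{proof}

\subsection{Main result}

\begin{Theorem}\label{th.main}
Let Assumptions \ref{as.data} and \ref{as.int} hold. Then, in ZFC:

\vspace{0.3em}\noindent
1) The 2RBSDE \eqref{eq.2rbsde} has a unique solution $(Y,Z,K)\in\mathbb D^2\times\mathbb H^2\times\mathbb I^2$. It satisfies \eqref{eq.rep}, and
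$$\|Y\|_{\mathbb D^2}+\|Z\|_{\mathbb H^2}+\|K\|_{\mathbb D^2}\le C\|\zeta\|_{\mathbb L^{2,\kappa}},$$
where $C$ depends only on $L$, $T$ and $\kappa$.

\vspace{0.3em}\noindent
2) If Assumption \ref{as.uc} also holds and $\xi\in\mathcal L^{2,\kappa}$, then $Y$, $Z$ and $K$ can be chosen $\F^+$-progressively measurable.

\vspace{0.3em}\noindent
3) The condition $\xi\in\mathcal L^{2,\kappa}$ cannot be dropped in 2). There are data satisfying all three assumptions, with $\xi$ bounded, for which $K$ has no Borel version.
\end{Theorem}

\begin{proof}
We prove 1) here. Parts 2) and 3) are proved in Section \ref{sec.bor}.

Let $Y$ be given by \eqref{eq.Y}. By Proposition \ref{prop.Y}, it has a decomposition \eqref{eq.dm} under each $\P\in\Pc$, and $d\langle Y,B\rangle_t=\ah_tZ_t^\P dt$. For $r\in\T$, \cite{kar} gives one Borel function of $(Y_q,B_q)_{q\in\T\cap[0,r]}$ which equals $\langle Y,B\rangle_r$ under every $\P$. Take its difference quotient over the last interval of $\T_n$ which ends strictly before $t$, then the upper limit in $n$ of each coordinate, and multiply by $\ah_t^{-1}$. This defines a $\U$-predictable process $Z$. By Lebesgue's differentiation theorem, $Z=Z^\P$, $dt\otimes\P$-a.e., for every $\P\in\Pc$.

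Apply Theorem \ref{th.int} with the filtration $\U$, with $X=B$ and $H=Z$. We have $\Pc\subset\Sc(Z)$ and $\Uc_t^*=\Uc_t$. So we obtain a $\U$-predictable process $J$ which equals $\int_0^\cdot ZdB$ under every $\P\in\Pc$. The process
\begin{equation}\label{eq.K}
K_t:=Y_0-Y_t-\int_0^t\Fh_s(Y_s,Z_s)ds+J_t
\end{equation}
is $\U$-progressively measurable, and it is $\P$-indistinguishable from $K^\P$ for every $\P\in\Pc$. The estimate follows from Proposition \ref{prop.Y} and \eqref{eq.apriori}. Thus $(Y,Z,K)$ is a supersolution which satisfies \eqref{eq.rep}. By Theorem \ref{th.uni}, it is the unique solution.
\end{proof}

\begin{Remark}
In the market of Section 5 of \cite{mpz}, a supersolution consists of the wealth, the portfolio and the consumption of a seller who superhedges the American option $(S,\xi)$. Every supersolution dominates each $y^\P$, so the initial capital must be at least $\sup_\P y_0^\P$. By \eqref{eq.rep}, this amount is enough. Theorem \ref{th.main} says that the consumption, like the portfolio, can then be read from the observed path, without knowing which model is the true one.
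\end{Remark}

\section{Borel measurability of the solution}\label{sec.bor}

\subsection{Uniformly continuous data}

Suppose first that Assumption \ref{as.uc} holds, and that $\xi$ is uniformly continuous, with the same modulus $\rho$. The set $\{\beta:\Lambda_t(\omega,\beta)<\infty\}$ then does not depend on $\omega$. By \eqref{eq.stab}, we have $|\Yc_t(\omega,\beta)-\Yc_t(\omega',\beta)|\le C\rho(\|\omega-\omega'\|)$. Since $V_t$ is finite somewhere, it is finite everywhere and uniformly continuous. Consequently $Y$ is $\F^+$-progressively measurable, and
\begin{equation}\label{eq.Yuc}
|Y_t(\omega)-Y_t(\omega')|\le C\rho(\|\omega-\omega'\|).
\end{equation}
The construction of $Z$ shows that it is $\F^+$-predictable. By \eqref{eq.K}, only $\int ZdB$ remains to be dealt with.

\vspace{0.5em}
We shall approximate $Z$ by its moving averages, as in \cite{nutz}, and prove that the convergence is uniform on each of the sets
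$$\Pc_m:=\{\P\in\Pc:\ \ah\in\mathbb S_m,\ dt\otimes\P\text{-a.e.}\}.$$
The reason is that a uniformly small shift $h$ of the path hardly changes $Y$, by \eqref{eq.Yuc}. It does add a term $\int Z\cdot\dot h\,dt$ to the equation, and since $K$ is non-decreasing, it can only compensate for a bounded amount. This limits the oscillations of $Z$. The precise statement is the following lemma, proved in the Appendix.

\begin{Lemma}\label{lem.shift}
For each $c>0$ there is a constant $C_c$ with the following property. Let $\P\in\Pc$ and $\delta\in(0,1]$. Let $\theta$ be progressively measurable, and put $h:=\int_0^\cdot\ah_s^{1/2}\theta_sds$. If $\int_0^T|\theta_s|^2ds\le c$ and $\|h\|\le\delta$, $\P$-a.s., then
$$\E^\P\Big[\int_0^TZ_s\cdot\dot h_sds\Big]\le\E^\P[K_T]+C_c\sqrt{\rho(3\delta)}.$$
\end{Lemma}

\begin{proof}[Proof of Theorem \ref{th.main}, part 2)]
(i) Let $\xi$ be uniformly continuous. Extend $Z$ by $0$ to negative times, and put
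$$Z_t^n:=n\int_{t-1/n}^tZ_sds,\qquad\tau_l:=\inf\Big\{t:\int_0^t|Z_s|^2ds\ge l\Big\}\wedge T.$$
By Jensen's inequality, $\int_0^{\tau_l}|Z^n|^2ds\le\int_0^{\tau_l}|Z|^2ds\le l$. Since $2Z\cdot(Z-Z^n)=|Z-Z^n|^2+|Z|^2-|Z^n|^2$, it follows that
\begin{equation}\label{eq.jensen}
\int_0^{\tau_l}Z_s\cdot(Z_s-Z_s^n)ds\ge\frac12\int_0^{\tau_l}|Z_s-Z_s^n|^2ds.
\end{equation}
Moreover, for $t\le\tau_l$,
$$\Big|\int_0^t(Z_s-Z_s^n)ds\Big|=\Big|\int_0^t\big(1-n(t-s)\big)^+Z_sds\Big|\le\sqrt{l/n}.$$
Let $\lambda>0$ and $\P\in\Pc_m$. For $n\ge\lambda^2l$, Lemma \ref{lem.shift} applies to $\dot h:=\lambda(Z-Z^n)\1_{[0,\tau_l]}$, with $c=4m\lambda^2l$ and $\delta=\lambda\sqrt{l/n}$. Together with \eqref{eq.jensen}, it gives
$$\limsup_{n\to\infty}\ \sup_{\P\in\Pc_m}\E^\P\Big[\int_0^{\tau_l}|Z_s-Z_s^n|^2ds\Big]\le\frac2\lambda\|K\|_{\mathbb D^2}.$$
As $\lambda$ is arbitrary, the left-hand side is $0$. We also have $\P(\tau_l<T)\le m\|Z\|^2_{\mathbb H^2}/l$ for $\P\in\Pc_m$. By Doob's inequality, we can therefore choose $n_m$ such that
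$$\sup_{\P\in\Pc_m}\P\Big(\sup_{t\le T}\Big|\int_0^t(Z_s^{n_m}-Z_s)dB_s\Big|>2^{-m}\Big)\le2^{-m}.$$
Each $\P\in\Pc$ belongs to $\Pc_m$ for all large $m$. Hence $\int_0^\cdot Z^{n_m}dB$ converges uniformly to $\int_0^\cdot ZdB$, quasi-surely. Integration by parts gives
$$\int_0^tZ_s^ndB_s=Z_t^n\cdot B_t-n\int_0^tB_s\cdot(Z_s-Z_{s-1/n})ds,$$
and the right-hand side is defined pathwise and is $\F^+$-progressively measurable. Its upper limit along $(n_m)$ can serve as $J$ in \eqref{eq.K}.

\vspace{0.5em}
(ii) Let $\xi\in\mathcal L^{2,\kappa}$. Choose uniformly continuous $\xi^j$ with $\|\xi^j-\xi\|_{\mathbb L^{2,\kappa}}\le2^{-j}$. Replacing $\xi^j$ by $\xi^j\vee S_T$, we may assume that $\xi^j\ge S_T$. Let $(Y^j,Z^j,K^j)$ be the $\F^+$-progressively measurable solutions given by (i). Their norms are bounded in $j$, by part 1).

By \eqref{eq.rep} and \eqref{eq.stab}, $\|Y^j-Y\|_{\mathbb D^2}\le C2^{-j}$. It\^o's formula for $(Y^j-Y)^2$ gives
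$$\|Z^j-Z\|^2_{\mathbb H^2}\le C\|Y^j-Y\|_{\mathbb D^2}\big(\|Y^j-Y\|_{\mathbb D^2}+\|K^j\|_{\mathbb D^2}+\|K\|_{\mathbb D^2}\big)\le C2^{-j},$$
and the equation then gives $\|K^j-K\|^2_{\mathbb D^2}\le C2^{-j}$. These bounds are summable. So the upper limits of $Y^j$, of $K^j$ and of the coordinates of $Z^j$ are the required versions.
\end{proof}

\subsection{A counterexample for Borel data}

The construction follows the one by which Nutz and van Handel \cite{nvh} show that a conditional $G$-expectation need not be Borel.

\begin{proof}[Proof of Theorem \ref{th.main}, part 3)]
Take $d=1$, $T=3$ and $S\equiv-1$. Let $F=0$ for $a\in[1,2]$, and $F=+\infty$ otherwise. Choose a Borel set $E\subset[1,2]^2$ whose projection $A$ on the first coordinate is not Borel. By adding countably many points to $E$, we may assume that $A$ is dense in $[1,2]$. Put
$$\xi:=\1_E\big(\langle B\rangle_1,\ \langle B\rangle_3-\langle B\rangle_2\big).$$
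Then $y_t^\P=\E_t^\P[\xi]$. We compute $Y$ from \eqref{eq.rep}, under the measure $\P^a$ given by a constant control $a\in[1,2]$.

Let $t<t'<1$. Since $A$ is dense, some deterministic control equal to $a$ on $[0,t']$ makes $\xi=1$. So $Y_t=1$. For $1\le t<2$, the value $\langle B\rangle_1=a$ can no longer be changed, while the second argument of $\1_E$ is still free. So $Y_t=\1_A(a)$. It follows that $Z=0$ on $[0,1]$, and that
$$K_1=1-\1_A(a),\quad\P^a\text{-a.s.}$$
If $K_1$ were q.s.\ equal to a Borel function, then $a\mapsto\P^a(K_1=0)=\1_A(a)$ would be Borel, which it is not.
\end{proof}

\appendix
\section{Appendix}

\subsection{Proof of Lemma \ref{lem.tech}}

(i) Fix a sequence of elementary processes which is dense among the progressively measurable elements of $L^2(ds\otimes\P_0^t)$. Given $\beta$ and $n$, take the first of them at distance less than $2^{-n}$ from $\beta^{1/2}$. As $n\to\infty$, these processes converge almost everywhere, and their integrals against $B^t$ converge uniformly almost surely. This gives versions of $\beta$ and $X^{\omega,\beta}$ which are progressively measurable, jointly with the parameters $(\omega,\beta)$.

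By Fubini's theorem, $\Lambda_t$ is Borel. For the same reason, on $\{\Lambda_t<\infty\}$, the terminal condition is a Borel map of $(\omega,\beta)$ into $L^2(\P_0^t)$, since its distance to any fixed element of this separable space is Borel. Likewise, for fixed square integrable progressively measurable processes $(y,z)$, the penalized driver
$$f^{\omega,\beta}(y,z)+n\big(S(X^{\omega,\beta})-y\big)^+$$
is a Borel map of $(\omega,\beta)$ into $L^2(\P_0^t;L^1(ds))$. It is continuous in $(y,z)$, hence jointly Borel.

A Picard step for the penalized BSDE is the composition of these maps with the continuous linear map which sends a terminal condition and a given driver to the corresponding solution. So the Picard iterates are Borel in $(\omega,\beta)$, and so are the initial values of the penalized BSDEs. These increase to $\Yc_t(\omega,\beta)$. All these objects depend on $\omega$ only through $\omega_{\cdot\wedge t}$.

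\vspace{0.5em}
(ii) Let $\P=\P^\alpha$. Composition with $X^\alpha$ turns \eqref{eq.rbsde} into an RBSDE on the Wiener space, with terminal condition $\xi(X^\alpha)$, obstacle $S(X^\alpha)$ and generator $F_s(X^\alpha,y,\alpha_s^{-1/2}z,\alpha_s)$. We take $\F$-progressively measurable versions of its solution.

Write the Brownian path as $w\otimes_tw'$. The two pieces are independent. For almost every $w$, fixing $w$ in an It\^o integral over $[t,T]$ gives the It\^o integral against $B^t$ of the integrand with $w$ fixed. This is clear for elementary integrands, and follows in general by Fubini's theorem along a rapidly converging sequence. Hence, for almost every $w$,
$$X^\alpha(w\otimes_t\cdot)=X^{\omega,\beta},\quad\P_0^t\text{-a.s.},\qquad\text{where }\omega:=X^\alpha(w),\quad\beta:=\alpha(w\otimes_t\cdot).$$
Also $\Lambda_t(\omega,\beta)<\infty$, and the solution with $w$ fixed is square integrable and solves the RBSDE which defines $\Yc_t(\omega,\beta)$. By uniqueness, $y_t^\P(X^\alpha(w))=\Yc_t(\omega,\beta)$. It remains to take $b:=\alpha(W^\P\otimes_t\cdot)$, with an $\Fc_t$-measurable version of $W^\P_{\cdot\wedge t}$.

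\vspace{0.5em}
(iii) Let $\P=\P^\alpha$, and use the jointly measurable versions of (i). Put
$$\alpha'_s(w\otimes_tw'):=b(X^\alpha(w))_s(w')\quad\text{if }s\ge t\text{ and }X^\alpha(w)\in A,$$
and $\alpha':=\alpha$ otherwise. After a change on a null set, $\alpha'\in\Ac$. The measure $\P':=\P^{\alpha'}$ agrees with $\P$ on $\Fc_t$. It belongs to $\Pc$, because $\P\in\Pc$ and $\Lambda_t(\cdot,b)\le m$ on $A$. The proof of (ii), applied to $\alpha'$, gives $y_t^{\P'}=\Yc_t(\cdot,b)$ on $A$. \qed

\subsection{Proof of Lemma \ref{lem.shift}}

Let $m$ be such that $\P\in\Pc_m$, and write $W:=W^\P$ and $\bar\rho:=\rho(3\delta)\le\rho(3)$.

\vspace{0.5em}
(i) \emph{Reduction to elementary processes.} Approximate $\theta$ in $L^2(ds\otimes\P)$ by bounded elementary processes $\theta^j$, on deterministic grids whose mesh tends to $0$. Let $h^j$ be the corresponding shifts. Set $\theta^j$ to $0$ from the first grid point $r_i$ at which
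$$\int_0^{r_{i+1}}|\theta_s^j|^2ds>c+1\qquad\text{or}\qquad|h^j_{r_i}|>2\delta.$$
Both conditions are known at time $r_i$, and the probability that the modification takes place tends to $0$. The modified processes satisfy $\int_0^T|\theta^j|^2ds\le c+1$, and they still converge to $\theta$ in $L^2$. Once the mesh is less than $\delta^2/(m(c+1))$, they also satisfy $\|h^j\|\le3\delta$. We may therefore assume that $\theta$ is elementary, with $\int_0^T|\theta|^2ds\le c+1$ and $\|h\|\le3\delta$.

\vspace{0.5em}
(ii) \emph{The shifted law belongs to $\Pc$.} Put $\widetilde B:=B-h$ and $\widetilde W:=W-\int_0^\cdot\theta_sds$. By Girsanov's theorem, $\widetilde W$ is a Brownian motion under a measure $\Q$ equivalent to $\P$, with $\E^\Q[(d\P/d\Q)^2]\le e^{c+1}$. By induction over the grid, $\widetilde W$ generates the same augmented filtration as $W$. So $\ah=\widetilde\alpha(\widetilde W)$ for some $\widetilde\alpha\in\Ac$. Since $\widetilde B=\int_0^\cdot\ah_s^{1/2}d\widetilde W_s$, its law under $\Q$ is $\P^{\widetilde\alpha}$.

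To check integrability, let $\mathbf 0$ be the null path. For a deterministic Borel function $a:[0,T]\to\mathbb S_m$, put
$$\phi(\omega,a):=\Big(\int_0^T|F_s(\omega,0,0,a_s)|^\kappa ds\Big)^{1/\kappa}.$$
By Assumption \ref{as.uc}, $\phi(\omega,a)$ and $\phi(\mathbf 0,a)$ are both infinite or differ by at most $C(1+\|\omega\|)$. If $\phi(\mathbf 0,a)<\infty$, then $\P^a\in\Pc$, and Assumption \ref{as.int} bounds $\phi(\mathbf 0,a)$ by a constant which depends on $m$ but not on $a$. Now $\phi(\mathbf 0,\ah)$ is finite $\P$-a.s., so it is bounded, under $\P$ and under $\Q$. Therefore $\phi(\widetilde B,\ah)\in L^2(\Q)$, which means that $\P^{\widetilde\alpha}\in\Pc$.

\vspace{0.5em}
(iii) \emph{Comparison of the two equations.} Let $(\widetilde Y,\widetilde Z,\widetilde K):=(Y,Z,K)(\widetilde B)$, and write
$$f_s:=\Fh_s(Y_s,Z_s),\qquad\widetilde f_s:=F_s(\widetilde B,\widetilde Y_s,\widetilde Z_s,\ah_s).$$
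By (ii), equation \eqref{eq.2rbsde} holds along $\widetilde B$ under $\Q$, and thus under $\P$. The difference $\Delta:=\widetilde Y-Y$ satisfies
\begin{equation}\label{eq.Delta}
d\Delta_s=(f_s-\widetilde f_s)ds-\widetilde Z_s\cdot\dot h_sds+(\widetilde Z_s-Z_s)dB_s-d\widetilde K_s+dK_s,
\end{equation}
and $|\Delta|\le C\bar\rho$ by \eqref{eq.Yuc}.

By part 1) of Theorem \ref{th.main}, the random variable $\widetilde K_T+\int_0^T(|\widetilde f_s|+|\widetilde Z_s\cdot\dot h_s|)ds$ has norm at most $C_c$ in $L^2(\Q)$. By the Cauchy--Schwarz inequality, it has norm at most $C_c$ in $L^1(\P)$, with a new constant. The total variation of the finite variation part of \eqref{eq.Delta} thus has $\P$-expectation at most $C_c$. It\^o's formula for $\Delta^2$ gives, after localization,
\begin{equation}\label{eq.ZZ}
\E^\P\Big[\int_0^T|\ah_s^{1/2}(\widetilde Z_s-Z_s)|^2ds\Big]\le C_c\bar\rho.
\end{equation}
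In particular, the stochastic integral in \eqref{eq.Delta} is a $\P$-martingale. Take expectations in \eqref{eq.Delta}, and use $\widetilde K_T\ge0$. We find
$$\E^\P\Big[\int_0^TZ_s\cdot\dot h_sds\Big]\le\E^\P[K_T]+C\bar\rho+\E^\P\Big[\int_0^T\big(|\widetilde f_s-f_s|+|\ah_s^{1/2}(\widetilde Z_s-Z_s)|\,|\theta_s|\big)ds\Big].$$
Since $|\widetilde f-f|\le C\bar\rho+L|\ah^{1/2}(\widetilde Z-Z)|$, the lemma follows from \eqref{eq.ZZ}. \qed

\begin{thebibliography}{99}

\bibitem{bic} Bichteler, K. (1981). Stochastic integration and $L^p$-theory of semimartingales. {\it Ann. Probab.} 9, 49--89.

\bibitem{bis} Bismut, J.-M. (1973). Conjugate convex functions in optimal stochastic control. {\it J. Math. Anal. Appl.} 44, 384--404.

\bibitem{bre} Brendle, J. (2002). Mad families and iteration theory. In {\it Logic and Algebra}, Contemp. Math. 302, Amer. Math. Soc.

\bibitem{cstv} Cheridito, P., Soner, H.M., Touzi, N. and Victoir, N. (2007). Second-order backward stochastic differential equations and fully nonlinear parabolic PDEs. {\it Comm. Pure Appl. Math.} 60, 1081--1110.

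\bibitem{ekppq} El Karoui, N., Kapoudjian, C., Pardoux, E., Peng, S. and Quenez, M.-C. (1997). Reflected solutions of backward SDE's, and related obstacle problems for PDE's. {\it Ann. Probab.} 25, 702--737.

\bibitem{epq} El Karoui, N., Peng, S. and Quenez, M.-C. (1997). Backward stochastic differential equations in finance. {\it Math. Finance} 7, 1--71.

\bibitem{ht} Hardin, C.S. and Taylor, A.D. (2008). A peculiar connection between the axiom of choice and predicting the future. {\it Amer. Math. Monthly} 115, 91--96.

\bibitem{kar} Karandikar, R.L. (1995). On pathwise stochastic integration. {\it Stochastic Process. Appl.} 57, 11--18.

\bibitem{kec} Kechris, A.S. (1995). {\it Classical Descriptive Set Theory}. Springer.

\bibitem{lar} Larson, P.B. (2009). The filter dichotomy and medial limits. {\it J. Math. Log.} 9, 159--165.

\bibitem{lx} Lepeltier, J.-P. and Xu, M. (2005). Penalization method for reflected backward stochastic differential equations with one r.c.l.l. barrier. {\it Statist. Probab. Lett.} 75, 58--66.

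\bibitem{lps} Li, H., Peng, S. and Soumana Hima, A. (2018). Reflected solutions of backward stochastic differential equations driven by $G$-Brownian motion. {\it Sci. China Math.} 61, 1--26.

\bibitem{mpz} Matoussi, A., Possama\"i, D. and Zhou, C. (2013). Second order reflected backward stochastic differential equations. {\it Ann. Appl. Probab.} 23, 2420--2457. arXiv:1201.0746.

\bibitem{cor} Matoussi, A., Possama\"i, D. and Zhou, C. (2021). Corrigendum for ``Second-order reflected backward stochastic differential equations'' and ``Second-order BSDEs with general reflection and game options under uncertainty''. {\it Ann. Appl. Probab.} 31. arXiv:1706.08588.

\bibitem{nou} Noubiagain Chomchie, F.L. (2017). {\it Contributions to second order reflected backward stochastic differential equations}. PhD thesis, Le Mans.

\bibitem{nutz} Nutz, M. (2012). Pathwise construction of stochastic integrals. {\it Electron. Commun. Probab.} 17, no. 24, 1--7.

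\bibitem{nvh} Nutz, M. and van Handel, R. (2013). Constructing sublinear expectations on path space. {\it Stochastic Process. Appl.} 123, 3100--3121.

\bibitem{pp} Pardoux, E. and Peng, S. (1990). Adapted solution of a backward stochastic differential equation. {\it Systems Control Lett.} 14, 55--61.

\bibitem{peng} Peng, S. (1999). Monotonic limit theorem of BSDE and nonlinear decomposition theorem of Doob--Meyer's type. {\it Probab. Theory Related Fields} 113, 473--499.

\bibitem{prs} Possama\"i, D., Rodrigues, M. and Saplaouras, A. (2026). Aggregation of value processes for semi-martingale BSDEs with jumps. arXiv:2609.25126.

\bibitem{ptz} Possama\"i, D., Tan, X. and Zhou, C. (2018). Stochastic control for a class of nonlinear kernels and applications. {\it Ann. Probab.} 46, 551--603.

\bibitem{rod} Rodrigues, M. (2025). Robust hedging of American options via aggregated Snell envelopes. arXiv:2506.14553.

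\bibitem{stzagg} Soner, H.M., Touzi, N. and Zhang, J. (2011). Quasi-sure stochastic analysis through aggregation. {\it Electron. J. Probab.} 16, 1844--1879.

\bibitem{stz} Soner, H.M., Touzi, N. and Zhang, J. (2012). Wellposedness of second order backward SDEs. {\it Probab. Theory Related Fields} 153, 149--190.

\bibitem{spe} Spector, C. (1955). Recursive well-orderings. {\it J. Symbolic Logic} 20, 151--163.

\end{thebibliography}

\end{document}
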